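\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\sh{\operatorname{sh}}
\def\sgn{\operatorname{sgn}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large\bf A complete system of integral solutions of
the quantum Knizhnik-Zamolodchikov equation
associated with $U_q(\widehat{sl}_n)$ for $|q|=1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We solve the quantum Knizhnik-Zamolodchikov equation on a tensor power of the
vector representation of $sl_n$ for $|q|=1$, for every weight, every positive
step and every diagonal twist. All solutions are obtained from one integral over
straight contours, which is meromorphic in the twist. Where it is regular, its
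translates by the period of the $R$-matrix span the solution space if and only
if an explicit product of double sine functions is non-zero. At all other
parameters we obtain a basis by expanding the translates in the twist.
\end{abstract}

\section{Introduction}

In this paper we determine all meromorphic solutions of the quantum
Knizhnik-Zamolodchikov equation \cite{FR} for the vector representation
$V=\oplus_{j=0}^{n-1}\C v_j$ of $sl_n$ when $|q|=1$. The equation reads
\begin{align}
&F(\beta_1,\ldots,\beta_r-\lambda i,\ldots,\beta_N)
=R_{r,r-1}(\beta_r-\beta_{r-1}-\lambda i)\cdots R_{r,1}(\beta_r-\beta_1-\lambda i)
\nonumber\\
&\qquad\times D_rR_{r,N}(\beta_r-\beta_N)\cdots R_{r,r+1}(\beta_r-\beta_{r+1})
F(\beta_1,\ldots,\beta_N).\label{QKZ}
\end{align}
Here $F$ has values in $V^{\otimes N}$, $N\ge2$, the step $\lambda$ is positive,
$D$ is an invertible diagonal matrix, and the subscripts indicate tensor
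components. Let $\rho,\hbar>0$ and $[x]=\sh(\pi x/\rho)$. The $R$-matrix fixes
$v_j\otimes v_j$, and for $j\ne k$
\begin{equation}
R(x)v_j\otimes v_k=
\frac{[x]\,v_j\otimes v_k-e^{\sgn(k-j)\pi x/\rho}[\hbar i]\,v_k\otimes v_j}
{[x-\hbar i]}.\label{R}
\end{equation}
The deformation parameter is $q=e^{-\pi i\hbar/\rho}$. If $q^2=1$, then $R$ is
constant and diagonal, and exponential functions solve (\ref{QKZ}). We leave
this case aside.

Let $\cal P$ be the field of meromorphic functions on $\C^N$ with period
$\lambda i$ in each variable. Solutions which are linearly dependent over the
meromorphic functions are dependent over $\cal P$, as one sees by shifting a
shortest relation. Hence the solutions in a weight subspace of dimension $d$
form a vector space of dimension at most $d$ over $\cal P$.

Miwa and Takeyama \cite{MT} constructed integral solutions for $\hbar=2\pi/n$
under three restrictions: $\lambda=2\hbar$ (called level $0$ there), $D=1$, and
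the weight is dominant. Their family does not span all solutions in general;
we give an example at the end of Section 5. Miwa, Takeyama and Tarasov
\cite{MTT}, extending the $sl_2$ case \cite{MT0}, obtained a fundamental matrix
and its determinant for every weight. They take $\rho$ and $\lambda$ large and
generic, and the twist in a certain open region, so the setting of \cite{MT}
is not covered. Completeness theorems are also known for the rational $sl_2$
equation at level $0$ \cite{T}, and for $sl_n$ with generic $|q|<1$ \cite{N}.

We remove these restrictions by using one integral in place of a family.
It depends on a parameter $\mu\in\C^n$ which determines $D$, and we denote it by
$f(\beta;\mu)$. It converges absolutely on a tube domain containing $\mu=0$, for
all weights and all $\lambda$, and it continues meromorphically to all $\mu$.
Since $R(x)$ has period $\rho i$, the translates
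\begin{equation}
f(\beta+\rho i\,m;\mu)\qquad(m\in\Z^N)\label{TR}
\end{equation}
are solutions as well. At any $\mu$ where $f$ is regular, we prove that they span
all solutions if and only if the product $\Delta(\mu)$ in (\ref{DELTA}) is
non-zero, and in that case we give an explicit basis (Theorem \ref{crit}).
For $D=1$ and $\hbar<\rho$ the condition is
\begin{equation}
\tfrac12(\xi_j-\xi_k+2l)\hbar\notin\rho\Z_{\ge1}+\lambda\Z_{\ge0}
\qquad(j<k,\ 1\le l\le\xi_k),\label{COND}
\end{equation}
where $\xi_0\ge\cdots\ge\xi_{n-1}$ are the multiplicities of the basis vectors of
$V$ in the given weight. For $D=1$ and $\lambda=2\hbar$ the translates suffice
whenever $q$ is not a root of unity.

The criterion shows that the translates do not always suffice. For all remaining
parameters, including roots of unity, we obtain a basis from the Laurent
coefficients of (\ref{TR}) in $\mu$ (Theorem \ref{all}). In that case the periodic
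coefficients come from a finite elimination, and we have no closed formula for
them.

Finally we indicate the origins of our tools. The kernel of the integral is that
of the traces of type I vertex operators, see \cite{JM} for $n=2$ and \cite{KY}
for general $n$. The weight functions are those of \cite{MT}, adapted to an
arbitrary order of the basis; weight functions of this kind, depending on an
alcove, appear in \cite{RTV}. The convergence estimate follows \cite{MT}, and the
asymptotic analysis follows \cite{MTT}. The interpolation polynomials in
Section 4 are modelled on those of Garsia and Procesi \cite{GP}. In Section 5 we
let Cherednik's operators \cite{C} for the second period act on the solutions, in
the spirit of Faddeev's modular double \cite{F}.

\section{Weight functions}

Fix a weight subspace of $V^{\otimes N}$. We relabel the basis as
$u_j=v_{\iota(j)}$ so that $u_j$ occurs $\xi_j$ times, with
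$\xi_0\ge\cdots\ge\xi_{n-1}\ge0$. In the new basis, $\sgn(k-j)$ in (\ref{R})
becomes
\[
\varepsilon_{jk}=\sgn(\iota(k)-\iota(j)).
\]
Let $\cal Z$ be the set of words $J=(j_1,\ldots,j_N)$ in which each $j$ occurs
$\xi_j$ times. Put $d=\#{\cal Z}$ and $u_J=u_{j_1}\otimes\cdots\otimes u_{j_N}$.

Let $s_r$ interchange $\beta_r$ and $\beta_{r+1}$, and let
$\Gamma\beta=(\beta_N-\lambda i,\beta_1,\ldots,\beta_{N-1})$. These maps generate
the group $\widetilde W=S_N\ltimes(\lambda i\Z)^N$. Set
\[
M_{s_r}(\beta)=P_{r,r+1}R_{r,r+1}(\beta_r-\beta_{r+1}),\qquad
M_\Gamma=P_{12}P_{23}\cdots P_{N-1,N}D_N,
\]
where $P_{rs}$ permutes two tensor components. By the Yang-Baxter equation, the
relation $R_{12}(x)R_{21}(-x)=1$ and the commutativity of $R$ with $D\otimes D$,
these matrices extend to a cocycle,
$M_{ww'}(\beta)=M_w(w'\beta)M_{w'}(\beta)$. The equation (\ref{QKZ}) says that
\begin{equation}
F(w\beta)=M_w(\beta)F(\beta)\label{COC}
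\end{equation}
for all translations $w\in\widetilde W$ (see \cite{FR,C}).

Write $\hbar=h+g\rho$ with $0<h<\rho$ and $g\in\Z_{\ge0}$. Replacing $\hbar$ by $h$
multiplies the coefficient of $v_j\otimes v_k$ in (\ref{R}) by $(-1)^g$ and changes
nothing else. Conjugation by $u_J\mapsto(-1)^{g\,{\rm inv}(J)}u_J$, where
${\rm inv}$ counts inversions, has the same effect on $M_{s_r}$. In $M_\Gamma$ it
multiplies the eigenvalue of $D$ on $u_j$ by
\begin{equation}
(-1)^{g(N-\xi_j)}.\label{SIGN}
\end{equation}
We may therefore assume $\hbar=h$, and we do so until Corollary \ref{one}. We put
\[
Du_j=e^{-2\pi i\mu_j/\rho}u_j,\qquad a=\frac{\rho-h}2 .
\]

To $J\in\cal Z$ we attach variables $\alpha_{j,r}$ $(0\le j\le j_r)$ with
$\alpha_{0,r}=\beta_r$, and we write $x_{j,r}=\alpha_{j,r}-\alpha_{j-1,r}$.
All products below run over the variables which exist. Define
\[
g_J=\prod_r\prod_{j=1}^{j_r}e^{-\varepsilon_{j-1,j_r}\pi x_{j,r}/\rho}
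\prod_{r<s}\Bigl\{\prod_{|j-k|=1}[\alpha_{j,s}-\alpha_{k,r}-ai]
\prod_{j\ge1}[\alpha_{j,s}-\alpha_{j,r}-hi]\Bigr\}.
\]
For $j\ge1$ there are $\xi_j+\cdots+\xi_{n-1}$ variables $\alpha_{j,r}$, which we
call the variables of type $j$. Listing them by increasing $r$, we identify them
for different $J$. Let $w_J$ be the skew-symmetrization of $g_J$ in the variables
of each type $j\ge1$.

\begin{lem}\label{exch}
The function $\sum_Jw_Ju_J$ satisfies $(\ref{COC})$ for $w=s_1,\ldots,s_{N-1}$.
\end{lem}

\begin{proof}
The factors of $g_J$ which join the points $r,r+1$ to the other points are
symmetric in the variables of equal type at $r,r+1$, and are common to $J$ and
$s_rJ$. So we may take $N=2$. Put $X_r=e^{2\pi\beta_r/\rho}$,
$\eta=e^{\pi ih/\rho}$, and
\[
\partial=(X_1-X_2)^{-1}(1-s_1),\qquad
{\cal T}^\pm=\eta^{\mp1}-\eta^{-1}(X_1-\eta^2X_2)\partial .
\]
Then ${\cal T}^+{\cal T}^-=1$ and ${\cal T}^+X_1=X_2{\cal T}^-$. With
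$x=\beta_1-\beta_2$ we have
$[x]{\cal T}^\pm=[x-hi]s_1+e^{\mp\pi x/\rho}[hi]$. Thus the assertion is
\begin{equation}
w_{jk}={\cal T}^{\varepsilon_{jk}}w_{kj}\quad(j\ne k),\qquad
{\cal T}^+w_{jj}=\eta^{-1}w_{jj}.\label{TWO}
\end{equation}
The relations for $(j,k)$ and $(k,j)$ are equivalent. We use induction on
$\min(j,k)$, for all orders $\iota$ at once. We have $w_{00}=1$. For $j=0<k$,
after removing common factors, (\ref{TWO}) is the identity
\[
[x][y+hi]=[x-hi][y]+[hi][x+y],\qquad y=\alpha+ai-\beta_1,
\]
where $\alpha$ is the variable of type $1$.

Let $j,k\ge1$, with $j=k$ or $\varepsilon_{jk}=1$. Put
$X'_r=e^{2\pi(\alpha_{1,r}+ai)/\rho}$, and mark by a prime the operators in these
variables. Let $\langle\phi,\psi\rangle$ be the skew-symmetrization of
$[\alpha_{1,2}-\alpha_{1,1}-hi]\phi\psi$ in $\alpha_{1,1},\alpha_{1,2}$. Since
$[\alpha_{1,2}-\alpha_{1,1}-hi](X_1'-\eta^2X_2')$ is symmetric, ${\cal T}'^\pm$ is
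self-adjoint for this pairing. We have $w_{jk}=\langle K_{jk},w'_{jk}\rangle$,
where $w'_{jk}$ is the weight function for the alphabet $\{1,\ldots,n-1\}$ at the
points $\alpha_{1,1},\alpha_{1,2}$, and
\[
K_{jk}=e^{-\pi(\varepsilon_{0j}x_{1,1}+\varepsilon_{0k}x_{1,2})/\rho}
[\alpha_{1,2}-\beta_1-ai][\beta_2-\alpha_{1,1}-ai].
\]
By the induction hypothesis it suffices to prove
${\cal T}^+K_{kj}={\cal T}'^+K_{jk}$.

The polynomial $K_0=(\eta^2X_2'-X_1)(X_1'-X_2)$ satisfies
$\partial K_0=\eta^2X_2'-X_1'$ and $\partial'K_0=\eta^2X_2-X_1$. Hence
${\cal T}^\pm K_0={\cal T}'^\pm K_0$. We discard from $K_{jk}$ and $K_{kj}$ a common
factor which is symmetric in each pair of variables. If
$\varepsilon_{0j}=\varepsilon_{0k}$, both become $K_0$, and we are done. Otherwise
$(\varepsilon_{0j},\varepsilon_{0k})=(-1,1)$, and they become $X_2X_1'K_0$ and
$X_1X_2'K_0$. Then
\[
{\cal T}^+K_{kj}=X_2X_2'{\cal T}^-K_0=X_2X_2'{\cal T}'^-K_0={\cal T}'^+K_{jk}.
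\qedhere
\]
\end{proof}

\section{Integral formula}

Set $\kappa=2\pi/(\rho\lambda)$ and $L=\rho\Z_{\ge0}+\lambda\Z_{\ge0}$. We use the
following facts on the double sine function $S(x)=S_2(x|\rho,\lambda)$
(see \cite{JM,KLS}). Its zeros are the points of $-L$, its poles are the points of
$\rho+\lambda+L$, and
\[
S(x)=2\sin\frac{\pi x}\rho\,S(x+\lambda)=2\sin\frac{\pi x}\lambda\,S(x+\rho)
=\frac1{S(\rho+\lambda-x)}.
\]
For $0<\Re x<\rho+\lambda$,
\[
\log S(x)=\frac{\pi i\,x(x-\rho-\lambda)}{2\rho\lambda}+{\rm const.}
+\int_{\R+i0}\frac{e^{xt}}{(e^{\rho t}-1)(e^{\lambda t}-1)}\frac{dt}t .
\]
Moving the contour upwards gives the asymptotic expansion of $S$ for
$\Im x\to+\infty$. The functional equations extend it to every vertical strip and
to $\Im x\to-\infty$. In particular, for $\Re x\to+\infty$ with $\Im x$ bounded,
\begin{equation}
\varphi_b(x):=\frac1{S(b+ix)S(b-ix)}\sim e^{-\kappa(\rho+\lambda-2b)x/2}
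\Bigl(1+\sum_{l\in L\setminus\{0\}}c_l(x)e^{-\kappa lx}\Bigr),\label{EXP}
\end{equation}
where the $c_l$ are polynomials. We also need the Fourier transform
(see \cite{BDKK})
\begin{equation}
\int_\R\varphi_a(x)e^{\kappa(z-\frac{\lambda+h}2)x}dx
=\frac{\sqrt{\rho\lambda}\,S(\lambda+h)}{S(z)S(\lambda+h-z)}
\qquad(0<\Re z<\lambda+h).\label{FOU}
\end{equation}

With $\mu_{-1}=0$, define the kernel
\begin{align*}
K&=\exp\Bigl(\kappa\sum_{j\ge0}\sum_r(\mu_j-\mu_{j-1})\alpha_{j,r}\Bigr)\\
&\quad\times\prod_{j\ge1}\Bigl\{\prod_{r,s}\varphi_a(\alpha_{j,r}-\alpha_{j-1,s})
\prod_{r<s}\varphi_h(\alpha_{j,s}-\alpha_{j,r})
\sh\frac\pi\lambda(\alpha_{j,s}-\alpha_{j,r})\Bigr\}.
\end{align*}
Our integral is
\begin{equation}
f(\beta;\mu)=\sum_{J\in\cal Z}f_Ju_J,\qquad
f_J=\Bigl(\prod_r\prod_{j=1}^{j_r}\int_{\beta_r+\R}d\alpha_{j,r}\Bigr)Kg_J .
\label{INT}
\end{equation}
To rewrite the integrand, put
\begin{gather*}
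\mu_{jk}=\mu_k-\mu_j+\tfrac12(1-\varepsilon_{jk})\lambda=\lambda-\mu_{kj}
\qquad(j\ne k),\\
\omega(x)=\varphi_a(x)[x-ai],\qquad
\chi(x)=\varphi_h(x)[x-hi]\sh\frac{\pi x}\lambda .
\end{gather*}
Then
\begin{align}
Kg_J&=\prod_r\Bigl\{e^{\kappa\mu_{j_r}\beta_r}\prod_{j=1}^{j_r}
\varphi_a(x_{j,r})e^{\kappa(\mu_{j-1,j_r}-\lambda/2)x_{j,r}}\Bigr\}\nonumber\\
&\quad\times\prod_{r<s}\Bigl\{\prod_{|j-k|=1}\omega(\alpha_{j,s}-\alpha_{k,r})
\prod_{j\ge1}\chi(\alpha_{j,s}-\alpha_{j,r})\Bigr\}.\label{FAC}
\end{align}
From $\varphi_b(x)[x-bi]=1/(2iS(b+\lambda+ix)S(b-ix))$ we get
\begin{equation}
\omega(\lambda i-x)=\omega(x),\qquad\chi(\lambda i-x)=\chi(x).\label{CRO}
\end{equation}
The same formula shows that no pole lies on the contours when $\beta$ is in
\[
U=\{\beta;\ -\min(a,h)<\Im(\beta_s-\beta_r)<\lambda+\min(a,h)\ \hbox{ for }r<s\}.
\]
This is a neighbourhood of
$A=\{\beta;\ \Im\beta_1\le\cdots\le\Im\beta_N\le\Im\beta_1+\lambda\}$.

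Let $\Omega=\{\mu;\ \Re\mu_{jk}\ge0\hbox{ for all }j\ne k\}$. This set contains $0$
and has non-empty interior. For a non-zero vector
$m=(m_1,\ldots,m_{n-1})\in\{0,\ldots,N\}^{n-1}$ we put $m_0=m_n=0$ and
\[
Q(m)=\sum_{j=1}^{n-1}(\xi_{j-1}-\xi_j)m_j+\sum_{j=1}^n(m_j-m_{j-1})^2\ge2 .
\]

\begin{prop}\label{conv}
For $\beta\in U$ and $\mu$ in a neighbourhood of $\Omega$, the integral
$(\ref{INT})$ converges absolutely and locally uniformly. It continues
meromorphically to $U\times\C^n$, with poles contained in the hyperplanes
\begin{equation}
\pm\sum_{j=1}^{n-1}m_j(\mu_j-\mu_{j-1})\in\tfrac12hQ(m)+L.\label{POL}
\end{equation}
\end{prop}

\begin{proof}
Use the real variables $\gamma_{j,r}=\alpha_{j,r}-\beta_r$, so that
$\gamma_{0,r}=0$. Let $\mu\in\Omega$. By (\ref{EXP}), the functions
$\varphi_a(x)e^{\kappa(\mu_{jk}-\lambda/2)x}$ and $\omega(x)$ are
$O(e^{-\kappa h|\Re x|/2})$, and $\chi(x)=O(e^{\kappa h|\Re x|})$. Hence (\ref{FAC})
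is $O(e^{-\kappa hH/2})$, where
\[
H=\sum_{j\ge1}\Bigl(\sum_{r,s}|\gamma_{j,r}-\gamma_{j-1,s}|
-2\sum_{r<s}|\gamma_{j,r}-\gamma_{j,s}|\Bigr).
\]
Fix an ordering of the integration variables and $0$ on the real line, and take
the gaps between neighbours as coordinates. Suppose that a gap separates $m_j$
variables of type $j$ from $0$. Counting the pairs which it separates, we find
that its coefficient in $H$ is $Q(m)$. So the integrand decays exponentially, and
this persists for $\mu$ near $\Omega$.

In the same region, the integrand at $\mu=0$ is a product of functions of sums of
consecutive gaps. By (\ref{EXP}), each of these is a finite sum of polynomials
times exponentials, plus a remainder $O(e^{-B|x|})$ with $B$ as large as we wish.
For general $\mu$, each gap $t$ acquires the factor
$\exp(\pm\kappa t\sum_jm_j(\mu_j-\mu_{j-1}))$. Multiply out and consider one term.
A gap $t$ which occurs in no remainder enters through powers of $t$ and
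\[
\exp\kappa t\Bigl(\pm\sum_jm_j(\mu_j-\mu_{j-1})-\tfrac12hQ(m)-l\Bigr),\qquad l\in L.
\]
Its integral over $t>0$ is rational in $\mu$, with a pole of the form (\ref{POL}).
The integral over the other gaps is holomorphic on any prescribed bounded set of
$\mu$, once $B$ is large.
\end{proof}

We call $\mu$ \emph{regular} if it is not in the polar set of $f$. All points of
$\Omega$, and all points outside (\ref{POL}), are regular. The first estimate in the
proof is locally uniform in $\lambda$, and in $h$ in a complex neighbourhood of
$(0,\rho)$. Thus, for $\mu\in\Omega$, $f$ is continuous in $\lambda$ and analytic
in $h$.

\begin{theo}\label{sol}
For regular $\mu$, the function $f$ continues meromorphically to $\beta\in\C^N$ and
satisfies $(\ref{COC})$ for all $w\in\widetilde W$. In particular it solves
$(\ref{QKZ})$. Its poles lie on the hyperplanes
\begin{equation}
\beta_r-\beta_s\in i(h-\rho-L)\qquad(r\ne s).\label{BPOL}
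\end{equation}
\end{theo}

\begin{proof}
Let $\beta$ be real and $\mu\in\Omega$. The kernel is symmetric in $\beta$ and
skew-symmetric in the variables of each type $j\ge1$. So we may replace $g_J$ by
$w_J$, up to a constant independent of $J$, and Lemma \ref{exch} gives (\ref{COC})
for $w=s_r$. By continuation it holds on $U\cap s_rU$. For $w=\Gamma$, note that
$\Gamma U=U$. Shift all $\alpha_{j,N}$ $(j\ge0)$ by $-\lambda i$ and move the point
$N$ to the front. By (\ref{CRO}), this multiplies (\ref{FAC}) by
$e^{-2\pi i\mu_{j_N}/\rho}$, as required. Both relations extend to all regular $\mu$.

The reflections $s_1,\ldots,s_{N-1}$ and $s_0=\Gamma^{-1}s_1\Gamma$ generate an affine
Weyl group, for which $\Im A$ is a closed fundamental alcove. The stabilizer of a
point of the alcove is generated by the $s_r$ which fix it. Therefore (\ref{COC})
defines $f$ consistently on neighbourhoods of all the sets $wA$, and these cover
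$\C^N$.

A shortest gallery from $A$ to $wA$ expresses $f(\beta)$, for $\beta\in wA$, through
$f(w^{-1}\beta)$, constant matrices, and one $R$-matrix for each wall crossed. The
argument of this matrix is the positive affine root of the wall. It has the form
$\beta_r-\beta_s+m'\lambda i$ with $m'\ge0$, and its imaginary part is $\le0$ on $wA$.
The poles of $R(x)$ with $\Im x\le0$ are at $x\in i(h-\rho\Z_{\ge1})$. This gives
(\ref{BPOL}).
\end{proof}

\section{Asymptotics}

We write $\doteq$ for equality up to a nowhere vanishing factor which is
independent of $\beta$ and $J$, entire in $\mu$, analytic in $h\in(0,\rho)$ and
continuous in $\lambda$. We call $\beta$ \emph{separated} if
$|\Re(\beta_r-\beta_s)|\ge1$ for all $r\ne s$. The symbol $\lim$ means the limit
along $\beta+T(1,2,\ldots,N)$ as $T\to+\infty$, locally uniformly in $\beta\in\C^N$.

For $J\in\cal Z$ let $p_j(r)=\#\{s\le r;\ j_s=j\}$. Put
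\begin{gather*}
y^J_{j,r}=\mu_j+h\Bigl(p_j(r)-r+\frac{N-\xi_j}2\Bigr),\qquad
z_{jk}(c)=\mu_{jk}+h\Bigl(\frac{\xi_j-\xi_k}2-c\Bigr),\\
C_J=\prod_r\prod_{j<j_r}\frac1{S(z)S(\lambda+h-z)}
\bigg|_{z=z_{j,j_r}(p_j(r)-p_{j_r}(r))},\\
{\cal E}_J(\beta)=\exp\kappa\Bigl(\sum_r\Re\mu_{j_r}\Re\beta_r
-\frac h2\sum_{r<s,\ j_r\ne j_s}|\Re(\beta_r-\beta_s)|\Bigr).
\end{gather*}

\begin{lem}\label{asym}
Let $\mu$ be an interior point of $\Omega$, and let $h$ be sufficiently small. Then
$f_J=O({\cal E}_J)$ for separated $\beta$ with $\Im\beta$ in a bounded set, and
\[
\lim\ f_J(\beta)\exp\Bigl(-\kappa\sum_ry^J_{j_r,r}\beta_r\Bigr)\doteq C_J .
\]
\end{lem}

\begin{proof}
Let $\delta=\min\Re\mu_{jk}>0$. In the first line of (\ref{FAC}), the factor
containing $x_{j,r}$ is $O(e^{-\kappa\delta|x_{j,r}|})$. The points $r<s$ are joined by
$\min(j_r,j_s)$ factors $\chi$ and by $2\min(j_r,j_s)+1-\delta_{j_r,j_s}$ factors
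$\omega$. By the triangle inequality, for $\beta\in A$ with bounded $\Im\beta$,
\begin{equation}
|Kg_J|\le{\rm const.}\,{\cal E}_J(\beta)\,e^{-\kappa(\delta-Bh)\sum|x_{j,r}|},
\label{DOM}
\end{equation}
where $B\ge N$ depends only on $n$ and $N$. Take $h<\delta/B$. Then
$f_J=O({\cal E}_J)$ for these $\beta$.

This bound is preserved by $\Gamma^{\pm1}$. We check that, for separated $\beta$, it
is preserved by $s_r$. Let $(j_r,j_{r+1})=(j,k)$ with $j\ne k$, and
$x=\Re(\beta_r-\beta_{r+1})$. By (\ref{COC}),
\[
f_{s_rJ}(s_r\beta)=O(1)f_J(\beta)
+O\bigl(e^{-\kappa\lambda(\varepsilon_{jk}x+|x|)/2}\bigr)f_{s_rJ}(\beta).
\]
We have ${\cal E}_{s_rJ}(s_r\beta)={\cal E}_J(\beta)$ and
${\cal E}_{s_rJ}(\beta)\le{\cal E}_J(\beta)e^{\kappa(\Re(\mu_k-\mu_j)x+Nh|x|/2)}$.
Since $|\Re(\mu_k-\mu_j)-\varepsilon_{jk}\lambda/2|\le\lambda/2-\delta$, both terms are
$O({\cal E}_J(\beta))$. A bounded number of such steps proves the first assertion.

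Next let $\beta$ be real. By (\ref{DOM}) we may pass to the limit under the integral
sign with the $x_{j,r}$ fixed. Then $\omega(x)$ and $\chi(x)$ are replaced by non-zero
multiples of $e^{-\kappa hx/2}$ and $e^{\kappa hx}$. The factors joining $r<s$ give
$\exp(-\frac{\kappa h}2(\Lambda_{sr}-\Lambda_{rs}))$, where
\[
\Lambda_{sr}=(1-\delta_{j_r,j_s})\beta_s
+\sum_{j=1}^{j_s}(\delta_{j_r,j-1}-\delta_{j_r,j_s})x_{j,s}.
\]
Summing over the pairs, we find that the coefficient of $\beta_r$ in the exponent is
$\kappa y^J_{j_r,r}$. That of $x_{j+1,r}$ is $\kappa(z-\frac{\lambda+h}2)$, with $z$ as
in $C_J$. The integral factorizes, and (\ref{FOU}) gives the limit. The first
assertion and Vitali's theorem extend it from real to complex $\beta$.
\end{proof}

Let $\tau_r$ be the shift $\beta_r\mapsto\beta_r+\rho i$. Set
\[
Y^J_{j,r}=\exp(2\pi i\,y^J_{j,r}/\lambda),\qquad
Y^J=(Y^J_{j_1,1},\ldots,Y^J_{j_N,N}).
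\]
Then $\tau_r$ multiplies the leading term of $f_J$ by the $r$-th coordinate of
$Y^J$. We interpolate at these points by the polynomials
\begin{gather*}
P_J(Y_1,\ldots,Y_N)=\prod_r\prod_{j\in B_r(J)}(Y_r-Y^J_{j,r}),\\
B_r(J)=\{j;\ p_j(r)>p_{j_r}(r),\hbox{ or }p_j(r)=p_{j_r}(r)\hbox{ and }j<j_r\}.
\end{gather*}
For $j<k$ and $1\le l\le\xi_k$ put
\[
h_{jkl}=\frac h2(\xi_j-\xi_k+2l),\qquad
d_{jkl}=\frac{d\,\xi_j!\,\xi_k!}{(\xi_j+l)!\,(\xi_k-l)!},
\]
and define
\begin{equation}
\Delta(\mu)=\prod_{j<k}\prod_{l=1}^{\xi_k}
\bigl\{S(h_{jkl}+\mu_{jk})\,S(h_{jkl}+\mu_{kj})\bigr\}^{-d_{jkl}}.\label{DELTA}
\end{equation}

\begin{lem}\label{comb}
Let $G=\det(P_J(Y^{J'}))_{J,J'}$. Then $G\prod_JC_J\doteq\Delta$. For any Laurent
polynomials $P_1,\ldots,P_d$, the ratio $\det(P_\ell(Y^J))_{\ell,J}/G$ is entire
in $\mu$.
\end{lem}

\begin{proof}
For $J'\ne J$ let $r$ be the last place where they differ. The numbers $p_j(r)$ are
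the same for both words. Write $J'<J$ if $j'_r\in B_r(J)$. This is a total order, and
$J'<J$ implies $P_J(Y^{J'})=0$. Hence $G=\prod_JP_J(Y^J)$.

Fix $j<k$. Read a word as a path from height $0$ to height $\xi_j-\xi_k\ge0$, with $j$
an up step and $k$ a down step; the other letters are ignored. An \emph{excursion} at
height $c$ is the part between two consecutive visits to $c$. We \emph{flip} it by
interchanging $j$ and $k$ inside it. Let $e_c$ be the total number, over all words, of
the excursions at height $c$ which lie above $c$. By flipping, $e_c$ is also the
number of those which lie below $c$.

Write $Y^J_{j,r}=b_jt^{p_j(r)-r}$ with $t=e^{2\pi ih/\lambda}$. The factors of $G$
belonging to the pair $j,k$ come from the down steps ending at a height $c\ge0$ and
the up steps ending at a height $c<0$. These are the last steps of the upper and of
the lower excursions, respectively. Each factor equals $b_k-b_jt^c$ up to a sign and
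a power of $t$. So the pair $j,k$ contributes to $G$ the product
\begin{equation}
\prod_c(b_k-b_jt^c)^{e_c}\doteq
\prod_c\bigl\{S(z_{jk}(c))S(\lambda-z_{jk}(c))\bigr\}^{e_c}.\label{GJK}
\end{equation}
Here we used $S(z)S(\lambda-z)=2\sin(\pi z/\lambda)$.

In $\prod_JC_J$, a down step from $c+1$ to $c$ contributes
$1/(S(z_{jk}(c))S(\lambda-z_{jk}(c+1)))$. A down step ending at $c$ finishes an upper
excursion, unless it is the first visit to a height $c<0$. A down step starting at
$c$ begins a lower excursion, unless it follows the last visit to a height
$c>\xi_j-\xi_k$. Thus (\ref{GJK}) cancels everything except these exceptional steps.
By the reflection principle, exactly $d_{jkl}$ words visit the height $-l$, and the
same number visit $\xi_j-\xi_k+l$. Since
\[
z_{jk}(-l)=h_{jkl}+\mu_{jk},\qquad
\lambda-z_{jk}(\xi_j-\xi_k+l)=h_{jkl}+\mu_{kj},
\]
the first assertion follows.

For the second, we may assume that the $P_\ell$ are monomials. Regard $t$ and the
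$b_j$ as indeterminates. The elements $b_k-b_jt^c$ are distinct primes of the Laurent
polynomial ring, so it suffices to prove divisibility by each $(b_k-b_jt^c)^{e_c}$.
The flips at height $c$ divide $\cal Z$ into classes. If the words of a class have $e$
excursions, the class has $2^e$ elements. A flip changes only the coordinates of $Y^J$
inside its excursion, and changes them by multiples of $b_k-b_jt^c$. On a class, a
monomial is therefore a constant times a product of $e$ factors, each depending on one
excursion. Its iterated difference with respect to $l$ distinct flips is divisible by
$(b_k-b_jt^c)^l$. Replacing the $2^e$ columns of the class by these differences, we
extract the exponent $\sum_ll\binom el=e2^{e-1}$. This is the number of upper
excursions in the class, and the sum over the classes is $e_c$.
\end{proof}

Let $2d'$ be the number of words with $j_1\ne j_2$. As in \cite{MTT}, we introduce
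\[
E(\beta)=\exp\Bigl(\frac{\kappa d}N\sum_j\xi_j\mu_j\sum_r\beta_r\Bigr)
\prod_{r<s}\Bigl(\frac{S(i(\beta_r-\beta_s)+h)}{S(i(\beta_r-\beta_s)-h)}\Bigr)^{d'}.
\]
The determinant of $R_{rs}(x)$ on our weight subspace is $([x+hi]/[x-hi])^{d'}$. By the
functional equation of $S$, the function $E$ satisfies the same difference equations as
the determinant of any $d$ solutions. Their ratio therefore belongs to $\cal P$.

We call a finite sum $X=\sum_mc_m\tau^m$ with $c_m\in\cal P$ \emph{tame} if each $c_m$ is
holomorphic and bounded for separated $\beta$, and $\lim c_m$ is a constant. Its
\emph{symbol} is the Laurent polynomial $\sum_m(\lim c_m)Y^m$.

\begin{prop}\label{limit}
Let $\mu$ and $h$ be as in Lemma $\ref{asym}$, and let $X_1,\ldots,X_d$ be tame operators
with symbols $P_1,\ldots,P_d$. Then $\det(X_1f,\ldots,X_df)/E$ is bounded for separated
$\beta$, and
\[
\lim\frac{\det(X_1f,\ldots,X_df)}E\doteq\Delta(\mu)\frac{\det(P_\ell(Y^J))}G .
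\]
\end{prop}

\begin{proof}
By periodicity we may keep $\Im\beta$ bounded. The asymptotics of $S$ show that
$|E|/\prod_J{\cal E}_J$ is bounded below by a positive constant for separated $\beta$, and
that $\lim E\exp(-\kappa\sum_{J,r}y^J_{j_r,r}\beta_r)\doteq1$. By Lemma \ref{asym}, the
ratio is bounded and its limit is $\doteq\det(P_\ell(Y^J))\prod_JC_J$. Now apply
Lemma \ref{comb}.
\end{proof}

\section{Completeness}

Proposition \ref{limit} will show that $\Delta\ne0$ is sufficient for completeness. To prove
necessity, we construct combinations of the translates whose determinants can be evaluated
exactly.

The shifts $\tau_r$ act on the solutions of (\ref{QKZ}). So do the involutions
\[
(\sigma_rF)(\beta)=M_{s_r}(\beta)^{-1}F(s_r\beta),
\]
because the translations form a normal subgroup of $\widetilde W$. Together they give an
action of $S_N\ltimes\Z^N$, which is semilinear over $\cal P$. By Theorem \ref{sol},
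$\sigma_rf=f$. With $Z_r=e^{2\pi\beta_r/\lambda}$ and $t=e^{2\pi ih/\lambda}$, define
\[
T_r=1+\frac{Z_r-tZ_{r+1}}{Z_r-Z_{r+1}}(\sigma_r-1),\qquad
\Pi=\tau_1\sigma_1\cdots\sigma_{N-1}.
\]
Thus $(\Pi F)(\beta)$ is obtained from $F(\beta_2,\ldots,\beta_N,\beta_1+\rho i)$ by applying
permutations and $R$-matrices.

Suppose for the moment that $h,\rho,\lambda$ are linearly independent over $\bf Q$. For
$r\ne s$ and $m\in\Z$, the \emph{string} $\Sigma(r,s,m)$ is the family of hyperplanes
\[
\beta_r-\beta_s=i(h+m\rho+m'\lambda)\qquad(m'\in\Z).
\]
Distinct strings have no hyperplane in common. We call the string positive if $r<s+mN$,
and negative otherwise. Let $\cal M$ be the set of solutions whose poles lie on negative
strings only, and which on each string have no pole for $m'\gg0$. By (\ref{BPOL}),
$f\in\cal M$.

\begin{lem}\label{hecke}
Suppose that $h,\rho,\lambda$ are linearly independent over $\bf Q$. Then $T_r$ and
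$\Pi^{\pm1}$ preserve $\cal M$. If $F_1,\ldots,F_d\in\cal M$, then $\det(F_1,\ldots,F_d)/E$
is entire.
\end{lem}

\begin{proof}
The shift $\beta_r\mapsto\beta_r-\lambda i$ lowers $m'$ by one on $\Sigma(r,s,m)$. The matrix
in (\ref{QKZ}) has at most a simple pole on one hyperplane of this string and is regular on
the others. Its inverse is regular on all of them. This has two consequences for a solution.
If it is regular for $m'\ll0$, it is regular on the whole string. If it is regular for
$m'\gg0$, it has at most simple poles on the string.

The matrices occurring in $\sigma_r$ and $\Pi^{\pm1}$ have poles only on strings, and only at
$m'=0$. The substitution in $\Pi$ permutes the strings and preserves their signs. Hence
$\Pi^{\pm1}$ preserves $\cal M$. The substitution $s_r$ preserves the signs of all strings
except $\Sigma(r,r+1,0)$ and $\Sigma(r+1,r,0)$. So for $F\in\cal M$, the solution $\sigma_rF$
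satisfies the conditions defining $\cal M$, except for possible simple poles on
$\Sigma(r,r+1,0)$. These are cancelled by $Z_r-tZ_{r+1}$. Finally, $\sigma_rF-F$ vanishes on
$\beta_r=\beta_{r+1}$, where $M_{s_r}=1$. By (\ref{QKZ}) it vanishes on all the hyperplanes
$\beta_r-\beta_{r+1}\in\lambda i\Z$. The denominator of $T_r$ thus creates no pole.

The zeros of $E$ lie on $\beta_r-\beta_s\in i(h+L)$ and
$\beta_s-\beta_r\in i(h+\rho+\lambda+L)$ for $r<s$. These hyperplanes belong to positive
strings and have $m'\ge0$. So the poles of $\det(F_1,\ldots,F_d)/E$ lie on strings, and each
string contains a hyperplane which is not a pole. The ratio is periodic, so it has no poles.
\end{proof}

Let $X$ be a word in the $T_r$ and $\Pi^{\pm1}$. Moving the $\sigma_r$ to the right and using
$\sigma_rf=f$, we write $Xf=\sum_mc_m\tau^mf$. The $c_m$ are polynomials in functions of the
form $(Z_r-t\vartheta Z_s)/(Z_r-\vartheta Z_s)$, where $\vartheta$ is a power of
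$e^{2\pi i\rho/\lambda}$. This operator is tame, and we call its symbol the symbol of $X$.
The coefficients of the symbol are polynomials in $t$.

\begin{prop}\label{det}
Let $0<h<\rho$ and $\lambda>0$ be arbitrary. For words $X_1,\ldots,X_d$ with symbols
$P_1,\ldots,P_d$, we have
\begin{equation}
\det(X_1f,\ldots,X_df)\doteq E(\beta)\,\Delta(\mu)\,\frac{\det(P_\ell(Y^J))}G .\label{DET}
\end{equation}
\end{prop}

\begin{proof}
First let $\mu$ be interior to $\Omega$, let $h$ be small, and let $h,\rho,\lambda$ be
independent over $\bf Q$. By Lemma \ref{hecke}, the left hand side divided by $E$ is a Laurent
series in $Z_1,\ldots,Z_N$ which converges on $(\C^\times)^N$. By Proposition \ref{limit} it is
bounded for separated $\beta$. Every non-constant monomial in $Z$ is unbounded there, so
Cauchy's inequalities show that the series is constant. Its value is the limit in
Proposition \ref{limit}.

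Now fix a separated $\beta$. Both sides of (\ref{DET}) are analytic in $h\in(0,\rho)$, so the
identity holds for all $h$ when $\lambda/\rho$ is irrational. It extends to all $\lambda$ by
continuity, and then to all $\mu$ by meromorphic continuation.
\end{proof}

We define $d$ solutions by applying difference operators with constant coefficients to $f$:
\begin{equation}
F^J(\beta;\mu)=\prod_r\prod_{j\in B_r(J)}(\tau_r-Y^J_{j,r})\,f(\beta;\mu)
\qquad(J\in{\cal Z}).\label{BASIS}
\end{equation}

\begin{theo}\label{crit}
Let $0<h<\rho$, $\lambda>0$ and the weight be arbitrary, and let $\mu$ be regular. Then
$\Delta$ is holomorphic at $\mu$, and the following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] The translates $(\ref{TR})$ span a space of dimension $d$ over $\cal P$.
\item[\rm(b)] The functions $F^J$ form a basis of the solutions of $(\ref{QKZ})$ in the weight
subspace.
\item[\rm(c)] $\Delta(\mu)\ne0$.
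\end{itemize}
\end{theo}

\begin{proof}
The function $\det(F^J)/E$ is periodic, and is holomorphic for
$\Re\beta_1<\cdots<\Re\beta_N$. Its mean value over $\Im\beta\in[0,\lambda]^N$ is therefore
independent of $\Re\beta$ in this region. For $\mu$ interior to $\Omega$ and small $h$,
Proposition \ref{limit} gives
\begin{equation}
\hbox{mean value of }\det(F^J)/E\ \doteq\ \Delta(\mu).\label{MEAN}
\end{equation}
By continuation in $h$ and then in $\mu$, (\ref{MEAN}) holds in general. Hence $\Delta$ is
holomorphic at regular points, and (c) implies (b). Clearly (b) implies (a).

The $\cal P$-span of the $Xf$, where $X$ runs over all words, is stable under $\Pi^{\pm1}$.
It is also stable under $\sigma_r$, which is a $\cal P$-linear combination of $1$ and $T_r$.
So it contains all translates of $f$. If (a) holds, one of the determinants (\ref{DET}) is
non-zero. The last factor in (\ref{DET}) is entire in $\mu$ by Lemma \ref{comb}, and (c)
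follows.
\end{proof}

It remains to treat the zeros of $\Delta$ and the poles of $f$. They lie on countably many
hyperplanes. Given any $\mu\in\C^n$, choose $\theta\in\C^n$ so that the line $\mu+\zeta\theta$
is contained in none of them. Let $\Psi(\zeta)$ be the square matrix with columns
$F^J(\beta;\mu+\zeta\theta)$, regarded as a Laurent series in $\zeta$ whose coefficients are
meromorphic in $\beta$.

\begin{theo}\label{all}
Let $0<h<\rho$, $\lambda>0$, $\mu\in\C^n$ and the weight be arbitrary. There is a matrix
$C(\zeta)$ with entries in ${\cal P}[\zeta,\zeta^{-1}]$ such that $\Psi(\zeta)C(\zeta)$ is
regular at $\zeta=0$, and its columns at $\zeta=0$ form a basis of the solutions of
$(\ref{QKZ})$ in the weight subspace. In particular the solution space has dimension $d$.

If $\mu$ is regular and $\Delta(\mu+\zeta\theta)$ vanishes to order $k$ at $\zeta=0$, then every
solution is a $\cal P$-linear combination of the functions
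\[
\partial_\zeta^{\,l}f(\beta+\rho i\,m;\mu+\zeta\theta)\big|_{\zeta=0}
\qquad(0\le l\le k,\ m\in\{0,\ldots,n-1\}^N).
\]
\end{theo}

\begin{proof}
By (\ref{MEAN}), $\det\Psi\ne0$. After multiplication by a power of $\zeta$, we may assume that
$\Psi$ is a power series. Its columns solve (\ref{QKZ}) with the twist given by
$\mu+\zeta\theta$, so their constant terms solve the equation at $\mu$. Suppose that
$\det\Psi(0)=0$. Then some non-trivial $\cal P$-linear combination of the columns vanishes at
$\zeta=0$. Divide it by $\zeta$, and put it in place of a column which occurs in it. The new
matrix is again a power series of solutions, and the order of its determinant is smaller by
one. After finitely many steps the determinant at $\zeta=0$ is non-zero.

If $\mu$ is regular, no initial multiplication is needed, and by (\ref{MEAN}) the order of
$\det\Psi$ is at most $k$. So there are at most $k$ divisions by $\zeta$. Finally, (\ref{BASIS})
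has degree less than $n$ in each $\tau_r$.
\end{proof}

For $\mu\in\Omega$, the derivative $\partial_\zeta^{\,l}$ inserts the polynomial
$(\kappa\sum(\theta_j-\theta_{j-1})\alpha_{j,r})^l$, with $\theta_{-1}=0$, into (\ref{INT}). These
integrals still converge absolutely.

We now return to the original parameter $\hbar$ and take $D=1$.

\begin{cor}\label{one}
Let $D=1$, and let the weight be arbitrary.
\begin{itemize}
\item[\rm(i)] Suppose $\hbar<\rho$. Then $(\ref{INT})$ converges absolutely at $\mu=0$, and its
translates span all solutions if and only if $(\ref{COND})$ holds. This is so for every
$\lambda$ if $N\hbar<2\rho$.
\item[\rm(ii)] Suppose that $\lambda/\hbar$ is rational, for example $\lambda=2\hbar$, and that $q$
is not a root of unity. Then for every $\rho>0$ the functions $(\ref{BASIS})$ give a basis of
solutions, through the conjugation in Section $2$. Here $\mu_j\in\{0,\rho/2\}$ is chosen so that
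$e^{-2\pi i\mu_j/\rho}$ equals $(\ref{SIGN})$.
\end{itemize}
\end{cor}

\begin{proof}
(i) At $\mu=0$ the factors of $\Delta$ are negative powers of $S(h_{jkl})S(h_{jkl}+\lambda)$, and
$0<h_{jkl}\le N\hbar/2$. They are finite, and they vanish exactly when $h_{jkl}\in\rho+L$.

(ii) The numbers $\hbar$ and $\rho$ are independent over $\bf Q$, and we take coordinates with
respect to them. Recall that $h=\hbar-g\rho$ with $g\ge0$. Every element of the right hand side of
(\ref{POL}) has positive $\hbar$-coordinate, while that of the left hand side is zero. So $\mu$ is
regular. Each argument of $S$ in (\ref{DELTA}) has positive $\hbar$-coordinate, and its
$\rho$-coordinate is at most $1/2$. It is therefore neither a zero nor a pole of $S$.
\end{proof}

We end with the example mentioned in the Introduction. Take $N=4$, the weight of
$v_0\otimes v_0\otimes v_0\otimes v_1$, $D=1$, $\hbar=2\pi/n<\rho$ and $\lambda=2\hbar$. Then $d=4$.
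The solutions in \cite{MT} are simple integrals of
\[
\prod_s\varphi_{-\hbar/2}(\gamma-\beta_s)\,w(\gamma)W(\gamma),
\]
where $w$ has period $\rho i$. Put $\gamma_s=\pi(\gamma-\beta_s)/\lambda$. The function $W$ runs over
the span of the four functions
\[
e^{-\gamma_r}\prod_{s<r}\sh\bigl(\gamma_s+\tfrac{\pi i}4\bigr)
\prod_{s>r}\sh\bigl(\gamma_s-\tfrac{\pi i}4\bigr).
\]
Let $W_\pm=\prod_s\sh(\gamma_s\pm\frac{\pi i}4)$. Telescoping with
\[
e^{-\pi i/4}\sh\bigl(x+\tfrac{\pi i}4\bigr)-e^{\pi i/4}\sh\bigl(x-\tfrac{\pi i}4\bigr)=ie^{-x}
\]
shows that $W_+-W_-$ lies in this span. For real $\beta$, the zeros of $W_\pm$ allow us to move
the contour of \cite{MT} to $\R\pm\rho i/2$. The shift $\gamma\mapsto\gamma+\rho i$ then carries one
integral into the other. So $W_+-W_-$ gives the zero solution, and that family has rank at most
$3$. By Corollary \ref{one}, the translates of $f$ have rank $4$ unless $\rho=2\hbar$. In that last
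case Theorem \ref{all} gives a basis.

\end{document}
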